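\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\HY}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\IND}{\mathbf{1}}

\DeclareMathOperator{\CONV}{conv}
\DeclareMathOperator{\DIAM}{diam}
\DeclareMathOperator{\VOL}{vol}
\DeclareMathOperator{\TR}{tr}
\DeclareMathOperator{\SN}{sn}
\DeclareMathOperator{\CS}{cs}

\begin{document}

\title{Randomized isoperimetric inequalities\\ and the sign of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hack and Pivovarov proved that, in spherical and hyperbolic space, the
expected measure of hyperplanes meeting the convex hull of random points is
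smallest when the points are drawn from a ball. We study this question for
subspaces of codimension $j\geq 2$, which includes surface area and volume.
In $\HY^n$ the inequality fails for every such $j$. On $\SP^n$ we prove it,
with its equality cases, for convex bodies of small volume if $j<n$. If $j=n$,
we prove it for bodies of small diameter and for symmetric bodies of small
volume. A main ingredient is a sharp extension of the Blaschke--Groemer
inequality, which covers all even log-concave measures and symmetric spherical
convex bodies of any size.
\end{abstract}

\section{Introduction}

In Euclidean space, each intrinsic volume $V_j$ satisfies an isoperimetric
inequality that is already visible in finite random samples. Let $[K]_N$ be
the convex hull of $N$ independent uniform points in a convex body
$K\subseteq\R^n$, and let $B_K$ be a ball of the same volume as $K$. Then
\begin{equation}\label{eq:euclid}
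  \E V_j([K]_N)\geq \E V_j([B_K]_N),\qquad 1\leq j\leq n.
\end{equation}
For $j=n$ this is the inequality of Blaschke \cite{Bla} and Groemer
\cite{Gro}, whose extremal bodies are the ellipsoids. For $j<n$ see Pfiefer
\cite{Pfi}, Hartzoulaki and Paouris \cite{HaPa}, and Paouris and Pivovarov
\cite{PP}. The limit $N\to\infty$ gives $V_j(K)\geq V_j(B_K)$.

Now let $\M^n$ be the sphere $\SP^n$ or hyperbolic space $\HY^n$, $n\geq2$,
with volume $\lambda_n$. The counterparts of the $V_j$ are the
quermassintegrals
\[
  U_j(K)=\int_{\mathcal M^n_{n-j}}\IND\{K\cap M\neq\emptyset\}\,dM,
  \qquad 1\leq j\leq n,
\]
where $dM$ is the invariant measure on totally geodesic subspaces of dimension
$n-j$. Up to constants, $U_n$ is volume and $U_{n-1}$ is surface area. Gao,
Hug, and Schneider \cite{GHS} proved $U_1(K)\geq U_1(B_K)$. The deterministic
inequalities between all the $U_j$ have recently been established by Luo, Wei,
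and Zhou \cite{LWZ} on the sphere, and by Wei and Zhang \cite{WZ} in
hyperbolic space. It is therefore natural to ask whether
\begin{equation}\label{eq:question}
  \E U_j([K]_N)\geq \E U_j([B_K]_N).
\end{equation}
Hack and Pivovarov \cite{HP} proved this for $j=1$, by an argument that works
in both geometries at once. We show that for $j\geq2$ the two geometries
behave differently.

Throughout, convex bodies have interior points, and spherical ones lie in an
open hemisphere. A body is \emph{symmetric} if it is invariant under the
geodesic reflection about one of its points.

\begin{theorem}\label{thm:sphere}
Let $2\leq j\leq n$ and $N\geq j+1$. There is $\varepsilon=\varepsilon(n,N)>0$
such that \eqref{eq:question} holds for a convex body $K\subseteq\SP^n$, with
equality only if $K$ is a cap, in each of the following cases:
\begin{enumerate}[(a)]
  \item $j<n$ and $\lambda_n(K)\leq\varepsilon$;
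  \item $j=n$ and $\DIAM K\leq\varepsilon$;
  \item $j=n$, $K$ is symmetric, and $\lambda_n(K)\leq\varepsilon$.
\end{enumerate}
\end{theorem}

In hyperbolic space, $U_1$ turns out to be the only quermassintegral for which
\eqref{eq:question} holds.

\begin{theorem}\label{thm:hyp}
Let $2\leq j\leq n$ and $N\geq j+1$. For every $v>0$, the infimum of
$\E U_j([K]_N)$ over symmetric convex bodies $K\subseteq\HY^n$ of volume $v$ is
zero. If $j=n$, then \eqref{eq:question} also fails for every ellipsoid of
sufficiently small diameter that is not a ball.
\end{theorem}

For $j=n$, the curvature has to decide among the ellipsoids, which are all
extremal in flat space. We determine its effect by means of a global
inequality. For a probability measure $\mu$ on $\R^n$ and independent points
$X_i$ with law $\mu$, set
\[
  p_N(\mu)=\E\,\mu(\CONV\{X_1,\ldots,X_N\}).
\]
Let $p_{n,N}$ be its value for the uniform distribution on a Euclidean ball.

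\begin{theorem}\label{thm:measures}
Let $n\geq 2$ and $N\geq n+1$. Suppose that $\mu$ has an even density $f$ such
that $f^{-1/(n+1)}\colon\R^n\to(0,\infty]$ is convex. Then
\[
  p_N(\mu)\geq p_{n,N},
\]
with equality if and only if $\mu$ is uniform on an ellipsoid.
\end{theorem}

Every even log-concave density satisfies the hypothesis. By Efron's identity
\cite{Efr}, the convex hull of $N+1$ points has $(N+1)(1-p_N(\mu))$ vertices on
average. Thus uniform distributions on ellipsoids maximize the expected number
of vertices in this class, for every sample size. For $N=n+1$, this solves the
minimum part of Sylvester's problem for these measures. Earlier results on
$p_N(\mu)$ include threshold estimates for log-concave measures \cite{BGP} and
exact values of $p_{n+1}(\mu)$ for beta-type distributions \cite{GK}. Gnomonic
projection gives the following consequence, with no restriction on size.

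\begin{corollary}\label{cor:sylvester}
If $K\subseteq\SP^n$ is a symmetric convex body and $N\geq n+1$, then
\[
  \E\lambda_n([K]_N)>p_{n,N}\,\lambda_n(K).
\]
The constant is best possible.
\end{corollary}

We do not settle \eqref{eq:question} for all spherical convex bodies. Our
$\varepsilon$ comes from a compactness argument and depends on $N$. We also do
not know whether evenness can be dropped in Theorem \ref{thm:measures}.

The proof in \cite{HP} uses two-point symmetrization. This operation does not
preserve ellipsoids, and we proceed differently. For Theorem
\ref{thm:measures}, we transport $\mu$ along rays to Lebesgue measure on the
convex body associated with it by Ball \cite{Bal} and Bobkov \cite{Bob}. This
map need not decrease the measure of an individual convex hull. We therefore
write the hull of the transported points as a signed sum of cones over its
facets, use the same signed sum for the original points, and show that the
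terms of the wrong sign are outweighed in expectation.

For Theorem \ref{thm:sphere}, we combine this with a second-order expansion in
spherical harmonics, in the manner of Fuglede \cite{Fug}. The spectral gap is
obtained from Steiner symmetrization, without computing eigenvalues, an idea
used by Christ \cite{Chr} for the Riesz--Sobolev inequality. For stability of
the Euclidean inequality see \cite{AB}, and for a planar analog with
ball-convex hulls see \cite{BBF}.

\section{Background material}\label{sec:background}

We fix $2\leq j\leq n$ and $N\geq j+1$. The letters $c,C$ denote positive
constants that depend only on $n$ and $N$ and may change from line to line. We
write $B$ for the unit ball of $\R^n$ and $|\cdot|$ for Lebesgue measure of the
appropriate dimension. For a symmetric matrix $A$, we denote by $|A|$ its
Hilbert--Schmidt norm and by $A^\circ=A-\frac1n(\TR A)I$ its trace-free part.
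Our general references are \cite{San} and \cite{Sch}.

\subsection{Spaces of constant curvature}

Let $\kappa=1$ if $\M^n=\SP^n$ and $\kappa=-1$ if $\M^n=\HY^n$. We use the unit
sphere and the hyperboloid in $\R^{n+1}$ as models, with base point
$e=(1,0,\ldots,0)$. The gnomonic projection $x\mapsto(x_1,\ldots,x_n)/x_0$ maps
the open hemisphere around $e$ onto $\R^n$, and $\HY^n$ onto the interior of
$B$. It preserves convex hulls. The image of $K$ is denoted by $K'$. We call
$K$ an \emph{ellipsoid} if, after an isometry, $K'$ is an ellipsoid centered at
the origin. Set
\[
  w_A(x)=(1+Ax\cdot x)^{-(n+1)/2},\qquad w_A(L)=\int_Lw_A(x)\,dx.
\]

\medskip
\noindent{\it Quermassintegrals.} Parametrize $(n-j)$-dimensional subspaces by
their gnomonic images $y+E^\perp$, where $E$ lies in the Grassmannian $G(n,j)$
and $y\in E$. If $t$ is the distance from $e$ and $u=y/|y|$, the invariant
measure is $\SN^{j-1}t\,\CS^{n-j}t\,dt\,du\,dE$ \cite[Chapter 17]{San}. Here
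$\SN,\CS$ stand for $\sin,\cos$ or $\sinh,\cosh$, and $dE$ is the invariant
probability measure. Since $|y|=\SN t/\CS t$, we obtain
\begin{equation}\label{eq:Uj}
  U_j(K)=\int_{G(n,j)}\int_{P_EK'}w_{\kappa I}(y)\,dy\,dE,
\end{equation}
where $P_E$ is the orthogonal projection. In this normalization
$U_n=\lambda_n$. For a simplex $\Delta$ with $j+1$ vertices, Crofton's formula
reads
\begin{equation}\label{eq:crofton}
  U_j(\Delta)=c_{n,j}\VOL_j(\Delta).
\end{equation}

\medskip
\noindent{\it A scale-free functional.} For $x_i\in\R^n$ and bounded
$L\subseteq\R^n$ of positive measure, define
\begin{align*}
  \Phi_A(x_1,\ldots,x_N)&=\int_{G(n,j)}\int_{P_E\CONV\{x_1,\ldots,x_N\}}
     w_A(y)\,dy\,dE,\\
  J(L,A)&=w_A(L)^{-N-j/n}\int_{L^N}\Phi_A(x_1,\ldots,x_N)
     \prod_{i=1}^Nw_A(x_i)\,dx_i .
\end{align*}
Suppose that $K'=A^{1/2}L$, where $A$ is positive definite and, if $j<n$, a
multiple of $I$. A change of variables in \eqref{eq:Uj} gives
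\begin{equation}\label{eq:scaling}
  \lambda_n(K)=\sqrt{\det A}\;w_{\kappa A}(L),\qquad
  \mathcal J(K):=\frac{\E U_j([K]_N)}{\lambda_n(K)^{j/n}}=J(L,\kappa A).
\end{equation}
By Kubota's formula, $J(L,0)$ is a constant multiple of
$\E V_j([L]_N)/|L|^{j/n}$.

\subsection{Facts from convexity}

Let $G$ be a $j\times n$ matrix of independent standard Gaussian variables. Its
row space is uniform in $G(n,j)$ and independent of $\det GG^T$, so
\begin{equation}\label{eq:gauss}
  \Phi_0(x_1,\ldots,x_N)=c\,\E|\CONV\{Gx_1,\ldots,Gx_N\}|.
\end{equation}
Besides John's theorem and Blaschke's selection theorem, we use the following
classical results.
\begin{enumerate}[(F1)]
  \item For $z_1,\ldots,z_N,g\in\R^j$, the function
  $t\mapsto|\CONV\{z_i+t_ig: i\leq N\}|$ is convex on $\R^N$ (Rogers and
  Shephard \cite{RS}).
  \item If $F\colon\R^n\times\R\to(0,\infty]$ is convex, then
  $x\mapsto\left(\int_\R F(x,\tau)^{-(n+1)}d\tau\right)^{-1/n}$ is convex
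  (Borell \cite{Bor}, Brascamp and Lieb \cite{BL}).
  \item If the midpoints of every family of parallel chords of a convex body
  lie in a hyperplane, then the body is an ellipsoid (Brunn; see \cite{Gro}).
\end{enumerate}

\section{Auxiliary results}

\subsection{Flattening a convex measure}

Let $\mu$ and $f$ be as in Theorem \ref{thm:measures}, and let $D$ be the
interior of $\{f>0\}$. It is convex and symmetric, and $f$ is continuous on it.
For $x\in D$, define
\[
  \psi(x)=\left(n\int_0^1f(sx)s^{n-1}\,ds\right)^{-1/n},
  \qquad \Lambda x=\frac{x}{\psi(x)} .
\]
The next lemma is a form of the results of Ball \cite{Bal} and Bobkov
\cite{Bob}.

\begin{lemma}\label{lem:ball}
The function $\psi$ is convex. The map $\Lambda$ is injective, the closure
$K_\mu$ of its image is a symmetric convex body of volume one, and $\Lambda$
pushes $\mu$ forward to Lebesgue measure on $K_\mu$.
\end{lemma}
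\begin{proof}
Put $u=f^{-1/(n+1)}$. Substituting $s=1/\tau$ gives
\[
  \psi(x)^{-n}=n\int_1^\infty\bigl(\tau u(x/\tau)\bigr)^{-(n+1)}d\tau .
\]
Since $\tau u(x/\tau)$ is jointly convex, $\psi$ is convex by (F2). For a unit
vector $\theta$ we have
\begin{equation}\label{eq:radial}
  |\Lambda(r\theta)|^n=n\int_0^rf(s\theta)s^{n-1}\,ds .
\end{equation}
Thus $\Lambda$ is strictly increasing along rays and $\Lambda D$ is
star-shaped. In polar coordinates, \eqref{eq:radial} says that the image of
$\mu$ is Lebesgue measure on $\Lambda D$.

If $x=\sum\alpha_ix_i$ is a convex combination of points of $D$, then
\begin{equation}\label{eq:R}
  \Lambda x=R\sum_i\alpha_i'\Lambda x_i,\qquad
  \alpha_i'=\frac{\alpha_i\psi(x_i)}{\sum_l\alpha_l\psi(x_l)},\qquad
  R=\frac{\sum_i\alpha_i\psi(x_i)}{\psi(x)}\geq1 .
\end{equation}
The map $\alpha\mapsto\alpha'$ is a bijection of the standard simplex, so
$\Lambda D$ is convex. It has volume one and is therefore bounded.
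\end{proof}

For linearly independent $x_1,\ldots,x_n\in D$, put
\[
  \beta(x_1,\ldots,x_n)=\mu(\CONV\{0,x_1,\ldots,x_n\})
    -|\CONV\{0,\Lambda x_1,\ldots,\Lambda x_n\}|.
\]
By \eqref{eq:R}, the image of the first simplex under $\Lambda$ arises from the
second by stretching each ray by the factor $R$. Hence
\begin{equation}\label{eq:beta}
  \beta=|\CONV\{0,\Lambda x_1,\ldots,\Lambda x_n\}|\int(R^n-1)\,d\alpha'\geq0,
\end{equation}
where $d\alpha'$ is the uniform probability measure on the standard simplex.
Let $m(x_1,\ldots,x_n)$ be the volume of the part of $K_\mu$ that lies on the
same side as $0$ of the hyperplane through $\Lambda x_1,\ldots,\Lambda x_n$.
Since $K_\mu$ is symmetric, $m>1/2$.

\begin{proposition}\label{prop:signed}
For $N\geq n+1$, with $\beta$ and $m$ evaluated at $(X_1,\ldots,X_n)$,
\[
  p_N(\mu)\geq\E|[K_\mu]_N|
  +\binom Nn\E\Bigl[\beta\,\bigl(m^{N-n}-(1-m)^{N-n}\bigr)\Bigr].
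\]
\end{proposition}
\begin{proof}
Let $Y_i=\Lambda X_i$, $P=\CONV\{X_1,\ldots,X_N\}$, and
$Q=\CONV\{Y_1,\ldots,Y_N\}$. Almost surely $0,Y_1,\ldots,Y_N$ are in general
position. For a set $F$ of $n$ indices, write $X_F=\{X_i:i\in F\}$, and
similarly $Y_F$. If $Y_F$ does not span a facet of $Q$, let $\epsilon_F=0$.
Otherwise let $\epsilon_F=1$ if $0$ and $Q$ are on the same side of that facet,
and $\epsilon_F=-1$ if not. We claim that, almost everywhere,
\begin{equation}\label{eq:signed}
  \sum_F\epsilon_F\IND_{\CONV(\{0\}\cup Y_F)}=\IND_Q,\qquad
  \sum_F\epsilon_F\IND_{\CONV(\{0\}\cup X_F)}\leq\IND_P .
\end{equation}

Consider a ray from $0$ that is not contained in the span of any $n-1$ of the
points. Since $X_i$ is a positive multiple of $Y_i$, the ray meets $\CONV X_F$
if and only if it meets $\CONV Y_F$. There are three cases.
\begin{itemize}
  \item \underline{Case 1}: \emph{The ray misses $Q$.} Both sums vanish on it.
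  \item \underline{Case 2}: $0\in Q$. Then also $0\in P$. The ray meets exactly
  one facet of $Q$, and this facet has sign $1$. On the ray, the first sum is
  $\IND_Q$ and the second is the indicator of a segment contained in $P$.
  \item \underline{Case 3}: \emph{$0\notin Q$ and the ray meets $Q$.} It enters
  through a facet $F_-$ of sign $-1$ and leaves through a facet $F_+$ of sign
  $1$, so the first sum is again $\IND_Q$. Let $r_\pm$ be the distances at which
  the ray meets $\CONV X_{F_\pm}$. The second sum equals
  $\IND_{[0,r_+]}-\IND_{[0,r_-]}$. It is at most $1$, and it is positive only
  between two points of $P$.
\end{itemize}

This proves \eqref{eq:signed}. Integrating the identity with respect to
Lebesgue measure and the inequality with respect to $\mu$, we get
\[
  \mu(P)\geq|Q|+\sum_F\epsilon_F\,\beta(X_F).
\]
Given $X_F$, we have $\epsilon_F=1$ with probability $m(X_F)^{N-n}$ and
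$\epsilon_F=-1$ with probability $(1-m(X_F))^{N-n}$. It remains to take
expectations.
\end{proof}

\subsection{Moving parallel chords}

The following is Groemer's argument, with a lower bound of second order added.

\begin{lemma}\label{lem:chords}
Let $\Omega\subseteq\R^{n-1}$ be bounded, open, and convex, let $\ell>0$ and
$\zeta$ be bounded continuous functions on $\Omega$, and set
\[
  L_s=\{(y,t+s\zeta(y)):y\in\Omega,\ |t|\leq\ell(y)\}.
\]
Then $J(L_s,0)$ is an even convex function of $s$. If $j<n$ and $\zeta$ is not
constant, or if $j=n$ and $\zeta$ is not affine, then
\[
  \liminf_{s\to0}\frac{J(L_s,0)-J(L_0,0)}{s^2}>0 .
\]
\end{lemma}
\begin{proof}
For $y=(y_1,\ldots,y_N)\in\Omega^N$, let $z=(\zeta(y_i))_{i\leq N}$, let
$T_y=\prod_i[-\ell(y_i),\ell(y_i)]$, and let
$\varphi(t)=\Phi_0((y_1,t_1),\ldots,(y_N,t_N))$. The function $\varphi$ is
even, and it is convex by \eqref{eq:gauss} and (F1). As $|L_s|$ is constant,
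$J(L_s,0)-J(L_0,0)$ is a fixed positive multiple of
\begin{equation}\label{eq:second-diff}
  \int_{\Omega^N}\int_{T_y}
  \bigl(\varphi(t+sz)+\varphi(t-sz)-2\varphi(t)\bigr)\,dt\,dy .
\end{equation}
This gives the first assertion, and the integrand is nonnegative.

We next show that, for $y$ in a nonempty open set,
\begin{equation}\label{eq:strict}
  \varphi(\sigma z)>\varphi(0)\quad\text{for all }\sigma\neq0 .
\end{equation}
If $j=n$, choose the points $(y_i,z_i)$, $i\leq n+1$, affinely independent.
Then $\varphi(\sigma z)>0=\varphi(0)$. If $j<n$, choose $y_1,\ldots,y_{j+1}$
affinely independent with $z_1\neq z_2$. Write $G=(G',g)$, where $g$ is the
last column, and put $V(\xi)=|\CONV\{G'y_i+z_i\xi:i\leq N\}|$ for
$\xi\in\R^j$. By (F1), $V(\xi)+V(-\xi)\geq2V(0)$. Almost surely
\[
  \det\bigl(G'(y_i-y_1)+(z_i-z_1)\xi\bigr)_{i=2}^{j+1}
\]
is a nonconstant affine function of $\xi$. So $V$ is unbounded, and the
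inequality is strict on a nonempty open set. Taking $\xi=\sigma g$ and using
\eqref{eq:gauss} gives \eqref{eq:strict}.

Fix such a $y$. Choose $\sigma_0>0$ and a neighborhood $O$ of $0$ in $z^\perp$
such that $O+[-2\sigma_0,2\sigma_0]z\subseteq T_y$ and such that, for $t\in O$,
the convex function $\varphi_t(\sigma)=\varphi(t+\sigma z)$ is not affine on
$[-\sigma_0,\sigma_0]$. This is possible by \eqref{eq:strict} and continuity.
In terms of the measure $\varphi_t''$,
\[
  \varphi_t(\sigma+s)+\varphi_t(\sigma-s)-2\varphi_t(\sigma)
  =\int(|s|-|\tau-\sigma|)_+\,\varphi_t''(d\tau).
\]
For $|s|\leq\sigma_0$, the inner integral in \eqref{eq:second-diff} is
therefore at least
\[
  s^2|z|\int_O\varphi_t''([-\sigma_0,\sigma_0])\,dt,
\]
a positive multiple of $s^2$. Fatou's lemma in $y$ completes the proof.
\end{proof}

We record the known equality cases of \eqref{eq:euclid}, in the range of $N$
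that we need.

\begin{corollary}\label{cor:euclid}
For every convex body $L\subseteq\R^n$ we have $J(L,0)\geq J(B,0)$. Equality
holds only for balls if $j<n$, and only for ellipsoids if $j=n$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:chords} with $L_1=L$, up to a null set, so that $L_0$ is a
Steiner symmetral of $L$. The inequality follows by iterated symmetrization. If
equality holds, the midpoint function $\zeta$ is constant, respectively affine,
for every direction. In the first case $L$ has a hyperplane of symmetry
orthogonal to each direction and is a ball. In the second case (F3) applies.
\end{proof}

\subsection{Expansion at the ball}

For $h\in C(\SP^{n-1})$ with $\|h\|_\infty<1$, let $B_h$ be the star body with
radial function $1+h$. We write $\|h\|$ for the $L^2$ norm.

\begin{lemma}\label{lem:expansion}
There are $\gamma>0$ and $k\in C([-1,1])$ such that the quadratic form
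\[
  \mathcal Q(h)=\gamma\|h\|^2
  +\iint k(\theta\cdot\theta')h(\theta)h(\theta')\,d\theta\,d\theta'
\]
has the following property. If $w_A(B_h)=w_A(B)$, then, as
$\|h\|_\infty+|A|\to0$,
\[
  J(B_h,A)-J(B,A)=\mathcal Q(h)+o(\|h\|^2)+O(|A^\circ|\,\|h\|).
\]
\end{lemma}
\begin{proof}
Let $\mu_A$ and $\nu$ be the measures with densities $\IND_Bw_A/w_A(B)$ and
$(\IND_{B_h}-\IND_B)w_A/w_A(B)$. The total mass of $\nu$ is zero and its total
variation is $O(\|h\|)$. Let $\phi_A(x)$ and $\omega_A(x,x')$ be obtained from
$\Phi_A$ by integrating all but one, respectively two, of the variables against
$\mu_A$. Expanding $(\mu_A+\nu)^{\otimes N}$ gives
\begin{multline}\label{eq:taylor}
  w_A(B)^{j/n}\bigl(J(B_h,A)-J(B,A)\bigr)\\
  =N\int\phi_A\,d\nu+\binom N2\iint\omega_A\,d\nu\,d\nu+O(\|h\|^3).
\end{multline}

For convex subsets of $2B\cap E$, the volume of the symmetric difference is at
most $C$ times the Hausdorff distance. So, for small $A$ and $A'$, both the
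supremum and the Lipschitz constant of $\Phi_A-\Phi_{A'}$ on $(2B)^N$ are
$O(|A-A'|)$. The total variation of $\mu_A-\mu_{A'}$ is $O(|A-A'|)$ as well.
Hence the same bounds hold for $\phi_A-\phi_{A'}$ and $\omega_A-\omega_{A'}$.
In particular,
\[
  \iint\omega_A\,d\nu\,d\nu
  =|B|^{-2}\iint\omega_0(\theta,\theta')h(\theta)h(\theta')\,d\theta\,d\theta'
   +o(\|h\|^2).
\]
By orthogonal invariance, $\omega_0(\theta,\theta')$ is a continuous function of
$\theta\cdot\theta'$.

For the linear term we need to know that the radial function $\phi_0$ is
differentiable, with radial derivative $\phi_0'(1)>0$. If a polytope
$P\subseteq E$ has facets $F$ with outer unit normals $u_F$ and support values
$h_F$, then
\[
  |\CONV(P\cup\{y\})|=|P|+\frac1j\sum_F|F|\,(y\cdot u_F-h_F)_+ .
\]
This also holds if $\dim P=j-1$, when $P$ is counted as two facets. Take for
$P$ the projection of the hull of $N-1$ uniform points of $B$. A given $y$
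almost surely lies on no facet hyperplane. Thus $\phi_0$ is convex and, by
dominated convergence, differentiable. Differentiating
$\int_{(rB)^N}\Phi_0=r^{nN+j}\int_{B^N}\Phi_0$ at $r=1$ yields
\[
  nN\phi_0(1)=(nN+j)\int\phi_0\,d\mu_0 .
\]
So $\phi_0$ is not constant on $B$, and convexity gives $\phi_0'(1)>0$.

Finally, put $a=\frac1n\TR A$. Replacing $\phi_A$ by $\phi_{aI}$ changes the
linear term by $O(|A^\circ|\,\|h\|)$. The function $\phi_{aI}$ is radial, and
the Lipschitz bound gives
\[
  \phi_{aI}(r)-\phi_{aI}(1)=(\phi_0'(1)+o(1))(r-1)
  \qquad\text{as }a\to0,\ r\to1 .
\]
Since $\nu$ has mass zero, polar coordinates give
$\int\phi_{aI}\,d\nu=\frac{\phi_0'(1)}{2|B|}\|h\|^2+o(\|h\|^2)$. Inserting
these expansions into \eqref{eq:taylor} proves the lemma.
\end{proof}

Let $d=1$ if $j<n$ and $d=2$ if $j=n$. Let $\Pi$ be the orthogonal projection
onto the spherical harmonics of degree at most $d$.

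\begin{lemma}\label{lem:gap}
We have $\mathcal Q(h)\geq c\|h\|^2-C\|\Pi h\|^2$ for all $h$.
\end{lemma}
\begin{proof}
By the Funk--Hecke theorem, $\mathcal Q$ is diagonal with respect to spherical
harmonics, with one eigenvalue $q_l$ for each degree $l$. The integral operator
is compact, so $q_l\to\gamma>0$. It suffices to prove $q_l>0$ for $l>d$.

The harmonic $Y=\operatorname{Im}(x_1+ix_n)^l$ is odd in $x_n$. On the sphere
it therefore has the form $Y(y,t)=t\,\zeta(y)$, with a polynomial $\zeta$. The
degree of $\zeta$ is at least $l-1\geq d$, because $Y$ is orthogonal to all
polynomials of degree less than $l$. The set
\[
  L_s=\{(y,t):|y|^2+(t-s\zeta(y))^2\leq1\}
\]
has volume $|B|$. For small $s$ it is a star body with radial function
$1+sY+O(s^2)$. Lemma \ref{lem:expansion} with $A=0$ gives
\[
  J(L_s,0)-J(B,0)=s^2q_l\|Y\|^2+o(s^2),
\]
and Lemma \ref{lem:chords} shows that $q_l>0$.
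\end{proof}

\subsection{From ellipsoids to balls}

For $j=n$, the harmonics of degree two are null directions of $\mathcal Q$.
They are controlled by the curvature.

\begin{proposition}\label{prop:ellipsoids}
Let $j=n$ and $\kappa=\pm1$. Let $A$ be positive definite, with
$a=\frac1n\TR A$ sufficiently small, and define $b>0$ by
$w_{\kappa I}(\sqrt b\,B)=w_{\kappa I}(A^{1/2}B)$. Then
\[
  \kappa\bigl(J(B,\kappa A)-J(B,\kappa bI)\bigr)\geq c\,\frac{|A^\circ|^2}{a}.
\]
\end{proposition}
\begin{proof}
The function $p(t)=J(B,tI)=p_N(\mu_{tI})$ is smooth near $0$. We first show
that $p'(0)>0$. For $t>0$, Proposition \ref{prop:signed} applies to
$\mu=\mu_{tI}$. The body $K_\mu$ is a ball, so $\E|[K_\mu]_N|=p(0)$. With
$\eta=\frac{n+1}{2(n+2)}$, the function $\psi$ is a constant multiple of
$1+\eta t|x|^2+O(t^2)$. Hence, in \eqref{eq:R},
\[
  R=1+\eta t\sum_i\alpha_i|x_i-x|^2+O(t^2).
\]
Fix linearly independent $x_1,\ldots,x_n$ in the interior of $B$ and let
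$t\downarrow0$. By \eqref{eq:beta}, $\beta/t$ has a positive limit, while $m$
has a limit larger than $1/2$. Fatou's lemma now gives $p'(0)>0$.

The functions $J(B,A)$ and $\log w_A(B)$ are smooth near $A=0$ and invariant
under orthogonal conjugation. At multiples of $I$, their derivatives in
trace-free directions therefore vanish. Consequently,
\begin{equation}\label{eq:tracefree}
\begin{split}
  J(B,\kappa A)&=p(\kappa a)+O(|A^\circ|^2),\\
  \log w_{\kappa A}(B)&=\log w_{\kappa aI}(B)+O(|A^\circ|^2).
\end{split}
\end{equation}

Put $v(A)=\sqrt{\det A}\,w_{\kappa A}(B)$, so that $v(bI)=v(A)$. The
eigenvalues of $A/a$ have mean $1$ and lie in $(0,n]$. On this interval,
$\log s\leq s-1-(s-1)^2/(2n^2)$. For small $a$ it follows that
\[
  \log v(aI)-\log v(bI)\geq\frac{|A^\circ|^2}{4n^2a^2}-C|A^\circ|^2
  \geq c\,\frac{|A^\circ|^2}{a^2}.
\]
The function $v(tI)$ is increasing, and $d\log v(tI)/d\log t\leq n$ for small
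$t$. Thus $\log(a/b)\geq c|A^\circ|^2/a^2$. Since $|A^\circ|/a\leq n$, we
obtain $a-b\geq c|A^\circ|^2/a$. Using $p'(0)>0$, we conclude that
\[
  \kappa\bigl(p(\kappa a)-p(\kappa b)\bigr)\geq c\,\frac{|A^\circ|^2}{a}.
\]
For small $a$, this absorbs the error term in \eqref{eq:tracefree}.
\end{proof}

\section{Proofs of the main theorems}

We begin with the global inequality, since it is used for part (c) of Theorem
\ref{thm:sphere}.

\begin{proof}[Proof of Theorem \ref{thm:measures} and Corollary \ref{cor:sylvester}]
As $\beta\geq0$ and $m>1/2$, Proposition \ref{prop:signed} and Corollary
\ref{cor:euclid} give
\[
  p_N(\mu)\geq\E|[K_\mu]_N|\geq p_{n,N}.
\]
Suppose that equality holds. Then $K_\mu$ is an ellipsoid and $\beta=0$ almost
surely. By \eqref{eq:R} and \eqref{eq:beta}, $\psi$ is affine on
$\CONV\{x_1,\ldots,x_n\}$ for almost every choice of the points. Since $n\geq2$
and $\psi$ is continuous, it is affine on $D$. Being even, it is constant. Then
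$f$ is constant on $D$ by \eqref{eq:radial}, and the closure of $D$ is a dilate
of $K_\mu$. Conversely, ellipsoids give equality by affine invariance.

For the corollary, let $e$ be the center of $K$. As $K$ contains no antipodal
points, it lies in the open hemisphere around $e$. The gnomonic image of the
uniform distribution on $K$ has density proportional to $w_I\IND_{K'}$. This
density satisfies the hypothesis of the theorem and is not constant on $K'$.
Small caps show that the constant cannot be improved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Suppose that one of the assertions is false. Then there is a sequence of bodies
$K$, none of them a cap, with $\mathcal J(K)\leq\mathcal J(B_K)$ and
$\lambda_n(K)\to0$. In case (b) also $\DIAM K\to0$, and in case (c) the bodies
are symmetric. We suppress the index and pass to subsequences freely. By
\eqref{eq:scaling},
\begin{equation}\label{eq:limsup}
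  \limsup\mathcal J(K)\leq J(B,0).
\end{equation}

\medskip
\noindent{\it Step 1: In case (a), $\DIAM K\leq C\lambda_n(K)^{1/n}$.}
Consider the convex sector $S=\{tx:0\leq t\leq1,\ x\in K\}\subseteq\R^{n+1}$.
Let $a_0\geq\ldots\geq a_n$ be the semi-axes of its John ellipsoid. Up to
dimensional constants, $a_0$ is comparable to $1$ and $a_1\cdots a_n$ to
$\lambda_n(K)$.

Let $Z_0,\ldots,Z_j$ be independent uniform points of $S$. Their radial
projections are uniform in $K$, and the sector over the spherical simplex that
they span contains $\CONV\{0,Z_0,\ldots,Z_j\}$. By \eqref{eq:crofton},
\[
  \E U_j([K]_N)\geq c\,\E|Z_0\wedge\cdots\wedge Z_j|.
\]
With probability at least $c$, all the $Z_i$ lie in the John ellipsoid.
Restricting to this event and projecting onto its $j+1$ longest axes, we get
\[
  \E U_j([K]_N)\geq c\,a_0\cdots a_j\,\E|\det(z+W_0,\ldots,z+W_j)|
\]
for some $z\in\R^{j+1}$. Here the $W_i$ are projections of independent uniform
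points of the unit ball. The determinant equals $\det(W_0,\ldots,W_j)$ plus a
term linear in $z$. If $z\neq0$, reflecting all $W_i$ in $z^\perp$ changes the
sign of the first term and preserves the second. So the expectation is smallest
for $z=0$.

Together with \eqref{eq:limsup}, this shows that the numbers
$b_i=a_i/\lambda_n(K)^{1/n}$ satisfy $b_1\cdots b_j\leq C$, while
$b_1\cdots b_n\geq c$. As $j<n$, we get $b_{j+1}\geq c$, and then $b_1\leq C$.
For $x,y\in K$ at distance $t$, the triangle with vertices $0,x,y$ lies in $S$.
Hence $\sin t\leq Ca_0a_1\leq C\lambda_n(K)^{1/n}$. Every $t\in[0,\DIAM K]$
occurs as such a distance, and the claim follows.

\medskip
\noindent{\it Step 2: In case (c), $\DIAM K\to0$.}
Suppose instead that $\DIAM K\geq\delta$ for a fixed $\delta\in(0,\pi/2)$. Let
$e$ be the center of $K$. Choose a linear map $T$ with
$B\subseteq T^{-1}(K'\cap B)\subseteq\sqrt n\,B$, and put
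\[
  L=T^{-1}K',\qquad A=T^TT,\qquad f=w_A\IND_L .
\]
Then $\mathcal J(K)=p_N(\mu)$, where $\mu$ has density proportional to $f$. We
have $B\subseteq L$ and $0\leq A\leq I$. If $x\in L$ and $|x|>\sqrt n$, then
$Ax\cdot x>1$ and $x/\sqrt{Ax\cdot x}\in T^{-1}(K'\cap B)$, so
$Ax\cdot x\geq|x|^2/n$. Hence $f(x)\leq C(1+|x|)^{-n-1}$.

By Blaschke's selection theorem, applied on an increasing sequence of balls, and
by dominated convergence, we may assume that $A\to A_\infty$ and
$f\to w_{A_\infty}\IND_{L_\infty}$ in $L^1$. Here $L_\infty\supseteq B$ is
convex and symmetric. The set $K'\cap B$ contains a point of norm
$\tan(\delta/2)$, so $|A|\geq\tan^2(\delta/2)/n$ and $A_\infty\neq0$. Thus the
limiting density is not constant on $B$. Since $p_N$ is continuous in total
variation, Theorem \ref{thm:measures} gives
$\lim\mathcal J(K)>p_{n,N}=J(B,0)$, contrary to \eqref{eq:limsup}.

\medskip
\noindent{\it Step 3: Normalization.}
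In all three cases we now have $\DIAM K\to0$. Rotate $K$ so that $\int_Kx\,dx$
points in the direction $e$. Then $0\in K'$, the bodies $K'$ shrink to the
origin, and
\begin{equation}\label{eq:centroid}
  \int_{K'}x\,(1+|x|^2)^{-(n+2)/2}\,dx=0 .
\end{equation}
Let $A$ be a positive multiple of $I$ if $j<n$, and of $\int_{K'}xx^T\,dx$ if
$j=n$. Choose the multiple so that $w_I(A^{1/2}B)=w_I(K')$, and set
$L=A^{-1/2}K'$. We claim that $A\to0$ and that $L\to B$ in the Hausdorff
metric.

Let $j<n$. Clearly $A\to0$. By Step 1 the bodies $L$ are uniformly bounded, and
$|L|\to|B|$. By \eqref{eq:limsup} and Corollary \ref{cor:euclid}, every limit is
a unit ball. By \eqref{eq:centroid} it is centered at $0$.

Let $j=n$. Since $w_I\to1$ uniformly on $K'$, we have
$\limsup J(K',0)\leq J(B,0)$. The functional $J(\cdot,0)$ is affinely
invariant. John's theorem and Corollary \ref{cor:euclid} therefore provide
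linear maps $T$ and vectors $z$ with $TK'-z\to B$. By \eqref{eq:centroid},
$z\to0$. The matrix $TAT^T$ is proportional to $\int_{TK'}xx^T\,dx$, which
tends to a positive multiple of $I$. Hence there are $\rho>0$ with
\[
  \rho A^{1/2}B\subseteq K'\subseteq(1+o(1))\rho A^{1/2}B .
\]
The equality $w_I(A^{1/2}B)=w_I(K')$ forces $\rho\to1$. So $L\to B$, and
$A\to0$ because $K'$ shrinks to the origin.

\medskip
\noindent{\it Step 4: Conclusion.}
Write $L=B_h$, where $\|h\|_\infty\to0$. Our normalizations give
$\int_{B_h}q\,w=\int_Bq\,w$ in each of the following situations:
\begin{itemize}
  \item $q=1$ and $w=w_A$;
  \item $q$ is linear and $w=(1+Ax\cdot x)^{-(n+2)/2}$;
  \item $j=n$, $q$ is a trace-free quadratic form, and $w=1$.
\end{itemize}
In each of them $w\to1$ uniformly on $2B$. Polar coordinates then show that
$\int_{\SP^{n-1}}qh=o(\|h\|)$. Thus $\|\Pi h\|=o(\|h\|)$, and Lemmas
\ref{lem:expansion} and \ref{lem:gap} yield
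\[
  \mathcal J(K)=J(B_h,A)\geq J(B,A)+c\|h\|^2-C|A^\circ|\,\|h\| .
\]
If $j<n$, then $A^\circ=0$ and $J(B,A)=\mathcal J(B_K)$. If $j=n$, we apply
Proposition \ref{prop:ellipsoids} with $\kappa=1$. In both cases, with
$a=\frac1n\TR A\to0$,
\[
  0\geq\mathcal J(K)-\mathcal J(B_K)
  \geq c\|h\|^2-C|A^\circ|\,\|h\|+c\,\frac{|A^\circ|^2}{a}.
\]
For small $a$, the right-hand side is a positive definite quadratic form in
$(\|h\|,|A^\circ|)$. Hence $h=0$ and $A^\circ=0$. So $K$ is a cap, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The assertion about ellipsoids follows from \eqref{eq:scaling} and Proposition
\ref{prop:ellipsoids} with $\kappa=-1$.

For the first assertion, we use the standard fact that a hyperbolic simplex of
dimension $l\geq2$ has volume at most that of any of its facets (see
\cite[Chapter 6]{Thu}). It follows from polar coordinates at the opposite
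vertex and the inequality
$\int_0^r\sinh^{l-1}t\,dt\leq\sinh^{l-1}r/(l-1)$.

For small $\delta>0$, let $K$ be the closed $\delta$-neighborhood of a geodesic
segment, whose length is chosen so that $\lambda_n(K)=v$. This is a symmetric
convex body. Take $x_1,x_2,x_3\in K$, ordered according to their nearest points
on the segment. By continuity, some $x\in[x_1,x_3]$ has the same nearest point
as $x_2$. Since $x\in K$, its distance from $x_2$ is at most $2\delta$. The
triangle $x_1x_2x_3$ is the union of two triangles with the side $[x,x_2]$, so
its area is at most $4\delta$. By the fact above, every $j$-simplex in $K$ has
volume at most $4\delta$.

Let $P$ be the convex hull of $N$ points of $K$. If an $(n-j)$-dimensional
subspace meets $P$, then it meets the hull of some $j+1$ of the points. This is
Carath\'eodory's theorem, applied in the gnomonic image after projecting along
the subspace. By \eqref{eq:crofton},
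\[
  U_j(P)\leq4c_{n,j}\binom N{j+1}\delta .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
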